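# Cleft extensions and partial crossed products without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Batista, Dokuchaev and Paques proved that partially cleft extensions, defined by seven axioms, are exactly the crossed products by *symmetric* twisted partial Hopf actions. We remove the symmetry hypothesis: three of their axioms characterize the partial crossed products whose cocycle is invertible in a one-sided sense. Over a field we give an intrinsic criterion for a comodule algebra to be such a crossed product. It holds for every Hopf algebra and presupposes no cleaving map, cocycle or normal basis. We also show that several of the original axioms are redundant in the symmetric case.

## 1. Introduction

Let $H$ be a Hopf algebra over a commutative ring $k$. Its antipode $S$ need not be bijective. Let $B\neq0$ be a right $H$-comodule algebra with coaction $\rho(b)=b_0\otimes b_1$, and put $A=B^{\mathrm{co}H}$. Isomorphisms of extensions of $A$ are comodule algebra isomorphisms fixing $A$.

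### Previous results

Doi–Takeuchi [DT] and Blattner–Montgomery [BM] proved that cleft extensions, crossed products with invertible cocycle, and Galois extensions with a normal basis are the same thing.

Alves, Batista, Dokuchaev and Paques [ABDP, Theorem 5.1] proved that $A\subseteq B$ is partially cleft if and only if $B$ is a crossed product by a symmetric twisted partial action. Both sides of this equivalence require

> **(Z)** the map $h\otimes l\mapsto hl\cdot 1_A$ is central in the convolution algebra $\operatorname{Hom}(H\otimes H,A)$.

This is a severe restriction. For the dual of the group algebra of a finite group with trivial centre, it forces the action to be global (§6.2).

To my knowledge, [ABDP, Theorem 5.1] is still the best cleftness theorem for twisted partial actions of arbitrary Hopf algebras. The closest other results are these.

* For group algebras, partial crossed products were characterized by Dokuchaev–Exel–Simón [DES] and, in the unital case, by Nystedt–Öinert–Pinedo [NOP].
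* For cocommutative $H$ and commutative coefficients, Batista–Mortari–Teixeira [BMT] interpreted partially cleft extensions as cleft extensions by Hopf algebroids.
* Partial crossed products are weak crossed products [FGR]. Versions of "cleft equals Galois plus normal basis" are known for weak entwining structures [AFGR], coring extensions [BV] and Hopf algebroids [HS].
* For finite-dimensional $H$, Castelo, Duarte Silva, Hautekiet and Martini [CDHM] determined which right coideal subalgebras of $H$ are untwisted partial smash products over the ground field.

### Notation and definitions

The letters $h,l,m$ denote elements of $H$, while $w,x,y,z$ denote *variables*. A formula in $n$ variables is read in the convolution algebra $\operatorname{Hom}(H^{\otimes n},B)$. For example,
$$\gamma(xy)\bar\gamma(y)\bar\gamma(x)\quad\text{is the map}\quad h\otimes l\mapsto \gamma(h_1l_1)\bar\gamma(l_2)\bar\gamma(h_2).$$
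The unit and multiplication of $H$ are coalgebra maps. So in an identity we may replace a variable by $1$, or by a product of distinct new variables. When variables are omitted, we write $*$ for convolution.

Let $h\otimes a\mapsto h\cdot a$ and $\omega:H\otimes H\to A$ be linear maps into $A$, and put $e(h)=h\cdot1$. Suppose that, for $a,a'\in A$,

* **(P1)** $1\cdot a=a$ and $x\cdot(aa')=(x\cdot a)(x\cdot a')$;
* **(P2)** $(x\cdot(y\cdot a))\,\omega(x,y)=\omega(x,y)\,(xy\cdot a)$ and $\omega(x,y)=\omega(x,y)e(xy)$;
* **(P3)** $\omega(x,1)=\omega(1,x)=e(x)$;
* **(P4)** $(x\cdot\omega(y,z))\,\omega(x,yz)=\omega(x,y)\,\omega(xy,z)$.

The *partial crossed product* $A\#_\omega H$ of [ABDP, §2] is the span of the elements $a\#h=ae(h_1)\otimes h_2$ of $A\otimes H$, with product
$$(a\#h)(a'\#l)=a(h_1\cdot a')\,\omega(h_2,l_1)\#h_3l_2 .$$
It is a comodule algebra with coinvariants $A$. The action is *symmetric* if (Z) holds, $x\cdot e(y)=e(x)e(xy)$, and $\omega$ is invertible in the ideal generated by this central idempotent.

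**Definition.** The cocycle $\omega$ is *semi-invertible* if some linear map $\bar\omega:H\otimes H\to A$ satisfies
$$\omega(x,y)\,\bar\omega(x,y)=x\cdot e(y),\tag{I1}$$
$$(x\cdot\bar\omega(y,z))\,\omega(x,y)=\omega(x,yz)\,\bar\omega(xy,z).\tag{I2}$$

Call a linear map $f$ *anticolinear* if $\rho f(h)=f(h_2)\otimes Sh_1$. Given $\gamma,\bar\gamma:H\to B$, put $e=\gamma*\bar\gamma$ and $\tilde e=\bar\gamma*\gamma$. (The two uses of $e$ will agree.) The extension is *partially cleft* [ABDP, Definition 5.1] if some pair satisfies:

* (i) $\gamma(1)=1$;
* (ii) $\gamma$ is colinear and $\bar\gamma$ is anticolinear;
* (iii-a) $e(xy)$ is central in $\operatorname{Hom}(H\otimes H,A)$;
* (iii-b) every $\tilde e(h)$ commutes with $A$;
* (iv) $b_0\bar\gamma(b_1)\gamma(b_2)=b$ for all $b\in B$;
* (v) $\gamma(x)e(y)=e(xy)\gamma(x)$;
* (vi) $\bar\gamma(y)\tilde e(x)=\tilde e(xy)\bar\gamma(y)$;
* (vii) $\gamma(xy)\tilde e(y)=e(x)\gamma(xy)$.

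**Definition.** A *semicleaving pair* is a pair satisfying (i), (ii) and (iv). The extension is *semicleft* if it has such a pair. A *partial normal basis* is a split epimorphism $A\otimes H\to B$ of left $A$-modules and right $H$-comodules which sends $1\otimes1$ to $1$.

### New results

**Theorem A.** *Over any commutative ring $k$, the following are equivalent.*

1. *$A\subseteq B$ is semicleft.*
2. *$B$ is isomorphic to a partial crossed product $A\#_\omega H$ with $\omega$ semi-invertible.*
3. *$B$ has a partial normal basis, and the map $\mathrm{can}:B\otimes_AB\to B\otimes H$, $b'\otimes b\mapsto b'b_0\otimes b_1$, is a split monomorphism of left $B$-modules.*

*In that case the cocycle of every presentation $B\cong A\#_\omega H$ is semi-invertible.*

The next theorem is the main result. A right ideal is *costable* if it is a subcomodule.

**Theorem B.** *Let $k$ be a field. The conditions of Theorem A hold if and only if:*

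* **(B1)** *$B$ is an injective $H$-comodule;*
* **(B2)** *every costable right ideal $I$ of $B$ equals $(I\cap A)B$;*
* **(B3)** *for each simple subcoalgebra $C\subseteq H$, the left module $\operatorname{Hom}^H(C,B)$ over the convolution algebra $\operatorname{Hom}(C,A)$ is cyclic.*

If $k$ is algebraically closed, (B3) says that, for each simple comodule $V$, the left $A$-module $\operatorname{Hom}^H(V,B)$ is generated by $n=\dim V$ elements. Indeed, for the corresponding matrix coalgebra $C$ we have $\operatorname{Hom}(C,A)=M_n(A)$ and $\operatorname{Hom}^H(C,B)=\operatorname{Hom}^H(V,B)^n$.

**Corollary.** *Let $k$ be a field and $A=k$. Assume that there is no epimorphism of right modules $B^n\to B^{n+1}$, as is the case if $B$ is noetherian, commutative or augmented. Then $B\cong k\#_\omega H$ with $\omega$ semi-invertible if and only if $B$ is an injective comodule with no costable right ideals other than $0$ and $B$.*

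Finally we sharpen the theorem of [ABDP] in its own setting. Recall that $A$ is *stably finite* if one-sided inverses in every $M_n(A)$ are two-sided. Commutative and noetherian algebras are stably finite.

**Theorem C.** *Let $(\gamma,\bar\gamma)$ be a semicleaving pair satisfying* (iii-a).

1. *If* (vii) *holds, then $(\gamma,\bar\gamma*e)$ satisfies all the axioms* (i)–(vii).
2. *If $k$ is a field and $A$ is stably finite, then* (vii) *holds automatically.*
3. *Without stable finiteness, the extension need not be partially cleft, even over $\mathbb C$.*

Thus (iii-b), (v) and (vi) can always be deleted from [ABDP, Theorem 5.1]. For stably finite algebras over a field, so can (vii).

The equivalence of (1) and (3) in Theorem A follows the pattern of [DT, AFGR, BV]. The main novelties are the cocycle criterion in Theorem A, and Theorems B and C.

## 2. Two lemmas

A partial normal basis has the form $\pi(a\otimes h)=a\gamma(h)$, with $\gamma$ colinear and $\gamma(1)=1$. A section has the form $\iota(b)=E(b_0)\otimes b_1$, where $E:B\to A$ is left $A$-linear and
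$$b=E(b_0)\gamma(b_1)\qquad(b\in B).\tag{1}$$
We also call the pair $(E,\gamma)$ a partial normal basis. The first lemma is the usual reconstruction of a crossed product.

**Lemma 1.** *If $(E,\gamma)$ is a partial normal basis, then*
$$h\cdot a=E(\gamma(h)a),\qquad \omega(h,l)=E(\gamma(h)\gamma(l))$$
*satisfy* (P1)–(P4), *and $B\cong A\#_\omega H$. Moreover*
$$\gamma(x)a=(x\cdot a)\gamma(x),\qquad \gamma(x)\gamma(y)=\omega(x,y)\gamma(xy).\tag{2}$$
*Every partial crossed product, with its given action and cocycle, arises in this way.*

*Proof.* Apply (1) to $\gamma(h)a$ and to $\gamma(h)\gamma(l)$ to get (2). It follows that
$$\begin{aligned}
\gamma(x)aa'&=(x\cdot a)\gamma(x)a',\\
(x\cdot(y\cdot a))\gamma(x)\gamma(y)&=\gamma(x)\gamma(y)a=\omega(x,y)\gamma(xy)a,\\
(x\cdot\omega(y,z))\gamma(x)\gamma(yz)&=\gamma(x)\gamma(y)\gamma(z)=\omega(x,y)\gamma(xy)\gamma(z).
\end{aligned}$$
Apply $E$ to these identities and to the second identity of (2). Together with $\gamma(1)=1$ and $E|_A=\mathrm{id}$, this gives (P1)–(P4).

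Since $\iota\pi(a\otimes h)=a\#h$, the map $\pi$ restricts to a bijection $A\#_\omega H\to B$. It is multiplicative by (2).

For a given partial crossed product, take $\gamma(h)=1\#h$ and $E=\mathrm{id}\otimes\varepsilon$. The product formula and (P1)–(P3) show that this pair recovers the action and the cocycle. ∎

If $f$ is anticolinear, then $b_0f(b_1)\in A$, because its coaction is $b_0f(b_3)\otimes b_1Sb_2$. In particular, $g*f$ is $A$-valued when $g$ is colinear. Also $f*u$ is anticolinear when $u$ is $A$-valued.

The second lemma is a form of Doi's averaging by a total integral [D]. In it, $C$ is either $H$ or, when $k$ is a field, any subcoalgebra.

**Lemma 2.** *Let $\phi:H\to B$ be colinear with $\phi(1)=1$. For $b\in B$ and $f\in\operatorname{Hom}(C,B)$ put*
$$t(b)=b_0\phi(Sb_1),$$
$$Pf(c)=f(c_1)_0\,\phi\big(S(f(c_1)_1)\,c_2\big),\qquad Qf(c)=f(c_2)_0\,\phi\big(S(c_1f(c_2)_1)\big).$$
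*Then $t$ is a projection onto $A$, $P$ is a projection onto the colinear maps, and $Q$ is a projection onto the anticolinear maps. Both $P$ and $Q$ commute with restriction to subcoalgebras. If $u\in\operatorname{Hom}(C,A)$ and $\rho(b)\in B\otimes C$, then*
$$P(u*f)=u*Pf,\qquad b_0\,Qf(b_1)=t\big(b_0f(b_1)\big).\tag{3}$$

*Proof.* For $d\in B$ and $h\in H$ we have
$$\rho\big(d_0\phi(S(d_1)h)\big)=d_0\phi(S(d_3)h_1)\otimes d_1S(d_2)h_2=d_0\phi(S(d_1)h_1)\otimes h_2 .$$
Since $S$ reverses products and coproducts, this shows that $t(b)\in A$, that $Pf$ is colinear, and that $Qf$ is anticolinear.

Clearly $t$ fixes $A$. For colinear $f$ we get $Pf(c)=f(c_1)\phi(S(c_2)c_3)=f(c)$. For anticolinear $f$ we get $Qf(c)=f(c_3)\phi(S(c_1Sc_2))=f(c)$.

The statement on restrictions and the first identity of (3) are immediate from the formulas. Both sides of the second identity equal $b_0f(b_2)_0\,\phi\big(S(b_1f(b_2)_1)\big)$. ∎

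## 3. Proof of Theorem A

A semicleaving pair gives a partial normal basis, with $E(b)=b_0\bar\gamma(b_1)$. By Lemma 1, Theorem A therefore follows from the next proposition.

**Proposition 3.** *Fix a partial normal basis $(E,\gamma)$, with cocycle $\omega$. The following are equivalent.*

* (a) *There is an anticolinear $\bar\gamma:H\to B$ with $E(b)=b_0\bar\gamma(b_1)$ for all $b$.*
* (b) *$\omega$ is semi-invertible.*
* (c) *$\mathrm{can}$ has a left $B$-linear left inverse.*

*Proof.* (a)⇒(b). By (a),
$$x\cdot a=\gamma(x)a\bar\gamma(x),\qquad e=\gamma*\bar\gamma,\qquad \omega(x,y)=\gamma(x)\gamma(y)\bar\gamma(xy).$$
Define $\bar\omega(x,y)=\gamma(xy)\bar\gamma(y)\bar\gamma(x)$. The element $d=\gamma(hl_1)\bar\gamma(l_2)$ has coaction $\gamma(h_1l_1)\bar\gamma(l_2)\otimes h_2$. Hence $\bar\omega(h,l)=E(d)\in A$, and (1) applied to $d$ gives
$$\bar\omega(x,y)\gamma(x)=\gamma(xy)\bar\gamma(y).\tag{4}$$
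By (2),
$$\omega(x,y)\bar\omega(x,y)=\gamma(x)\gamma(y)\bar\gamma(y)\bar\gamma(x)=x\cdot e(y),$$
which is (I1). By (2) and (4),
$$\begin{aligned}
(x\cdot\bar\omega(y,z))\,\omega(x,y)&=\gamma(x)\,\bar\omega(y,z)\gamma(y)\,\bar\gamma(xy)\\
&=\gamma(x)\gamma(yz)\,\bar\gamma(z)\bar\gamma(xy)\\
&=\omega(x,yz)\,\gamma(xyz)\bar\gamma(z)\bar\gamma(xy)\\
&=\omega(x,yz)\,\bar\omega(xy,z),
\end{aligned}$$
which is (I2).

(b)⇒(a). As in the classical case, put $\bar\gamma(h)=\bar\omega(Sh_2,h_3)\gamma(Sh_1)$. This map is anticolinear. By (2) we have $\gamma(h_1)\gamma(Sh_2)=\omega(h_1,Sh_2)$, and hence
$$\gamma(h_1)\bar\gamma(h_2)=\big(h_1\cdot\bar\omega(Sh_4,h_5)\big)\,\omega(h_2,Sh_3).$$
This is the left side of (I2) evaluated at $h_1\otimes Sh_2\otimes h_3$. The right side, evaluated there, is
$$\omega\big(h_1,S(h_4)h_5\big)\,\bar\omega\big(h_2Sh_3,h_6\big)=e(h_1)\bar\omega(1,h_2)=\omega(1,h_1)\bar\omega(1,h_2)=e(h),$$
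by (P3) and (I1). Thus $\gamma*\bar\gamma=e=E\circ\gamma$. This proves (a) for the elements $b=a\gamma(h)$, which span $B$.

(a)⇒(c). Put $r(b\otimes h)=b\bar\gamma(h_1)\otimes_A\gamma(h_2)$. Then
$$r\,\mathrm{can}(b'\otimes b)=b'E(b_0)\otimes_A\gamma(b_1)=b'\otimes_A b.$$

(c)⇒(a). Let $r$ be a left $B$-linear left inverse. Define $\mu:B\otimes_AB\to B$ by $\mu(b'\otimes b)=b'E(b)$, and put $\theta(h)=\mu r(1\otimes h)$. Then
$$b_0\theta(b_1)=\mu r\,\mathrm{can}(1\otimes b)=E(b).$$
Apply Lemma 2 with $\phi=\gamma$, and put $\bar\gamma=Q\theta$. By (3), $b_0\bar\gamma(b_1)=t(E(b))=E(b)$. ∎

## 4. Proof of Theorem B

In this section $k$ is a field.

### Necessity

Let $(\gamma,\bar\gamma)$ be a semicleaving pair and put $E(b)=b_0\bar\gamma(b_1)$. The comodule $B$ is a direct summand of the cofree comodule $A\otimes H$, which gives (B1). A costable right ideal $I$ satisfies $E(I)\subseteq I\cap A$, so (1) gives (B2). Every colinear $f:C\to B$ equals $(E\circ f)*\gamma$ by (1), which gives (B3).

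### Sufficiency

Assume (B1)–(B3). By (B1), the map $k1\to B$, $1\mapsto1$, extends to a colinear map $\phi:H\to B$. Let $t,P,Q$ be the operators of Lemma 2.

**Step 1.** *If $N\subseteq B^n$ is a right $B$-submodule and a subcomodule, then $N=(N\cap A^n)B$.* This step does not use (B3).

Let $I$ be the image of $N$ under the last coordinate projection. It is a costable right ideal. Given $a\in I\cap A$, choose $v\in N$ with last coordinate $a$. The vector $v_0\phi(Sv_1)$ lies in $N$, and it is obtained by applying $t$ to each coordinate of $v$. So it lies in $N\cap A^n$ and has last coordinate $a$.

By (B2), $(N\cap A^n)B$ therefore projects onto $I$. Hence
$$N=(N\cap A^n)B+\big(N\cap (B^{n-1}\oplus0)\big),$$
and induction on $n$ finishes the step.

**Step 2.** *There is a colinear $\gamma:H\to B$ with $\gamma(1)=1$ such that $B=A\gamma(H)$ and*
$$\operatorname{Hom}^H(C,B)=\operatorname{Hom}(C,A)*\gamma\tag{5}$$
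*for every finite-dimensional subcoalgebra $C$.*

For each simple subcoalgebra choose a generator as in (B3). For $k1$ choose $1\mapsto1$. The sum of the simple subcoalgebras is direct, so by (B1) these maps extend to a single colinear map $\gamma:H\to B$.

We claim that, for a finite-dimensional comodule $V$, every colinear $f:V\to B$ has the form $f(v)=u(v_0)\gamma(v_1)$ with $u:V\to A$ linear.

If $V$ is simple, it is isomorphic to a direct summand of a simple subcoalgebra $C$. Extend $f$ by zero to $C$, and use the choice of $\gamma|_C$.

Otherwise choose a subcomodule $0\ne W\subsetneq V$ and use induction on the dimension. Represent $f|_W$ by a map $u:W\to A$, and extend $u$ linearly to $V$. The map $v\mapsto f(v)-u(v_0)\gamma(v_1)$ is colinear and factors through $V/W$, so it too has the required form. This proves the claim.

Taking $V=C$ gives (5). Taking the inclusions of the finite-dimensional subcomodules of $B$ gives $B=A\gamma(H)$.

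**Step 3.** *For every finite-dimensional subcoalgebra $C$ there is an anticolinear $\theta:C\to B$ with $\gamma*\theta*\gamma=\gamma$ on $C$.*

Identify $\operatorname{Hom}(C,B)$ with $B^n$ by evaluation on a basis of $C$. Then $N=\gamma*\operatorname{Hom}(C,B)$ is a right $B$-submodule. It is also a subcomodule, because for $\xi\in H^*$,
$$(\mathrm{id}\otimes\xi)\circ\rho\circ(\gamma*f)=\gamma*f_\xi,\qquad\text{where } f_\xi(c)=f(c_2)_0\,\xi\big(c_1f(c_2)_1\big).$$
Since $\gamma\in N$, Step 1 gives a finite sum
$$\gamma=\sum_i(\gamma*f_i)*g_i,$$
in which each $\gamma*f_i$ is $A$-valued and $g_i(c)=\varepsilon(c)b_i$ with $b_i\in B$.

Apply $P$ to this equation. By (5) we can write $Pg_i=u_i*\gamma$ with $u_i$ $A$-valued. Then (3) gives
$$\gamma=\sum_i(\gamma*f_i)*u_i*\gamma=\gamma*f*\gamma,\qquad\text{where } f=\sum_if_i*u_i.$$
The map $\gamma*f$ is $A$-valued. So (3) gives $\gamma*Qf=t\circ(\gamma*f)=\gamma*f$, and $\theta=Qf$ has the required properties.

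**Step 4.** *Such a map exists on all of $H$.*

Consider pairs $(D,\theta_D)$, where $D$ is a subcoalgebra and $\theta_D:D\to B$ is anticolinear with $\gamma*\theta_D*\gamma=\gamma$ on $D$. Order them by extension. By Zorn's lemma there is a maximal pair.

Suppose $D\ne H$. Choose a finite-dimensional subcoalgebra $C\not\subseteq D$, and take $\theta$ on $C$ from Step 3. Extend $\theta_D|_{C\cap D}$ linearly to $C$ and apply $Q$. This gives an anticolinear $\eta:C\to B$ which agrees with $\theta_D$ on the subcoalgebra $C\cap D$. Put
$$\delta=\eta-\theta,\qquad \theta'=\eta-\theta*(\gamma*\delta)*(\gamma*\theta).$$
The bracketed factors are $A$-valued, so $\theta'$ is anticolinear. On $C$ we have
$$\gamma*\theta'*\gamma=\gamma*\eta*\gamma-\gamma*\delta*\gamma=\gamma.$$
On $C\cap D$ we have $\gamma*\delta*\gamma=0$, so there $\theta'=\eta=\theta_D$. Thus $\theta'$ and $\theta_D$ glue to a solution on $C+D$, contradicting maximality.

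We now have an anticolinear $\bar\gamma:H\to B$ with $\gamma*\bar\gamma*\gamma=\gamma$. Axiom (iv) follows for $b=a\gamma(h)$, and hence for all $b$ by Step 2. So $(\gamma,\bar\gamma)$ is a semicleaving pair. ∎

### Proof of the Corollary

When $A=k$, (B2) says that $0$ and $B$ are the only costable right ideals. It remains to deduce (B3) from (B1) and (B2).

Let $C$ be a simple subcoalgebra, and let $f_1,\dots,f_s\in\operatorname{Hom}^H(C,B)$ be linearly independent. Let $N\subseteq B^s$ be the right submodule generated by the vectors $(f_1(c),\dots,f_s(c))$ with $c\in C$. It is a subcomodule, so $N=(N\cap k^s)B$ by Step 1.

If $N\cap k^s\ne k^s$, some nonzero scalar row $(\lambda_i)$ annihilates $N\cap k^s$, and hence $N$. This gives $\sum\lambda_if_i=0$, a contradiction. So $N=B^s$. As $N$ is generated by $\dim C$ elements, $s\le\dim C$.

Finally, a module of dimension at most $\dim C^*$ over the simple algebra $C^*$ is cyclic. ∎

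## 5. Proof of Theorem C(1) and C(2)

Use the action, the cocycle and the map $\bar\omega$ from the proof of (a)⇒(b) in Proposition 3. Setting $y=1$ in (iii-a) shows that $e$ is central in $\operatorname{Hom}(H,A)$. Treating further variables as parameters, we see that $e(x)$ and $e(xy)$ commute with every $A$-valued map, in any number of variables.

### Part (1)

We have $e*\gamma=\gamma$ and $e*e=e$. So replacing $\bar\gamma$ by $\bar\gamma*e$ changes neither $e$ nor $\tilde e$, and preserves the hypotheses. We may therefore assume
$$\bar\gamma=\bar\gamma*e=\tilde e*\bar\gamma .$$

We use the following cancellation rule. Suppose $F$ does not involve $w$, and $X$ is a product of distinct variables other than $w$. Then
$$\gamma(wX)F=0\quad\Longrightarrow\quad F=0.\tag{6}$$
Indeed, $X$ is a coalgebra map $H^{\otimes n}\to H$, and evaluating $\gamma(wX)F$ at $S(X(c_1))\otimes c_2$ gives $F(c)$.

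*Axiom* (iii-b). By (2) and (vii),
$$\gamma(wx)\tilde e(x)a=e(w)(wx\cdot a)\gamma(wx)=(wx\cdot a)\gamma(wx)\tilde e(x)=\gamma(wx)a\tilde e(x).$$
Now apply (6).

*Axiom* (v). Similarly,
$$\gamma(x)e(y)\gamma(yz)=\gamma(x)\gamma(yz)\tilde e(z)=\omega(x,yz)e(xy)\gamma(xyz)=e(xy)\gamma(x)\gamma(yz).$$
Evaluation at $h\otimes l_1\otimes Sl_2$ gives $\gamma(h)e(l)=e(h_1l)\gamma(h_2)$.

*Axiom* (vi). We have
$$\gamma(wx)\tilde e(x)\gamma(y)=e(w)\omega(wx,y)\gamma(wxy)=\gamma(wx)\gamma(y)\tilde e(xy),$$
$$\gamma(wxy)\tilde e(y)\tilde e(xy)=e(wx)e(w)\gamma(wxy)=\gamma(wxy)\tilde e(xy)\tilde e(y).$$
By (6), $\tilde e(x)\gamma(y)=\gamma(y)\tilde e(xy)$, and $\tilde e(y)$ commutes with $\tilde e(xy)$. By (iii-b), $e(y)$ commutes with $\tilde e(x)$. Therefore
$$\bar\gamma(y)\tilde e(x)=\bar\gamma(y)\tilde e(x)\gamma(y)\bar\gamma(y)=\tilde e(y)\tilde e(xy)\bar\gamma(y)=\tilde e(xy)\bar\gamma(y).\qquad∎$$

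### Part (2)

Let $R=\operatorname{Hom}(H\otimes H,A)$. Put $f=e(x)e(xy)$, a central idempotent of $R$, and $p=x\cdot e(y)=\omega*\bar\omega$. By (P2) and $e*\gamma=\gamma$ we have $\omega=f*\omega$. Hence $p=f*p$. We first prove that $p=f$.

The map $e(xy)$ commutes with all scalar-valued functions of $y$. Since $k$ is a field, this gives
$$e(lh_1)\otimes h_2=e(lh_2)\otimes h_1.$$
Applying this twice, we get
$$e(lh_1m_1)\otimes h_2m_2=e(lh_2m_2)\otimes h_1m_1=e(lh_2m_1)\otimes h_1m_2.$$
Cancelling $m_2$ with the antipode yields
$$e(lh_1m)\otimes h_2=e(lh_2m)\otimes h_1.\tag{7}$$

The values of $e$ are central in $A$. So (7) gives $b=e(b_1)b_0$ for $b=a\gamma(h)$, and hence for all $b\in B$. Take $b=\bar\gamma(h_1)\gamma(h_2l)$, and use (7) once in $h$ and once in $l$:
$$\begin{aligned}
\bar\gamma(h_1)\gamma(h_2l)&=e\big(S(h_1)h_4l_2\big)\,\bar\gamma(h_2)\gamma(h_3l_1)\\
&=e\big(S(h_1)h_2l_1\big)\,\bar\gamma(h_3)\gamma(h_4l_2)\\
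&=e(l_1)\,\bar\gamma(h_1)\gamma(h_2l_2).
\end{aligned}$$
That is, $\bar\gamma(x)\gamma(xy)=e(y)\bar\gamma(x)\gamma(xy)$. Multiplying by $\gamma(x)$ on the left and by $\bar\gamma(xy)$ on the right gives $f=p*f$. Thus $p=f$.

It follows that $(\omega+1-f)*(f*\bar\omega+1-f)=1$ in $R$. For each finite-dimensional subcoalgebra $C\subseteq H\otimes H$, the algebra $\operatorname{Hom}(C,A)=C^*\otimes A$ embeds unitally in $M_{\dim C}(A)$. Since $A$ is stably finite, one-sided inverses in $R$ are therefore two-sided. Hence $\bar\omega*\omega=f$.

By (2) and (4),
$$e(x)\gamma(xy)=\bar\omega(x,y)\omega(x,y)\gamma(xy)=\bar\omega(x,y)\gamma(x)\gamma(y)=\gamma(xy)\tilde e(y),$$
which is (vii). ∎

Part (3) is proved in §6.3.

## 6. Examples and sharpness

### 6.1. Two general families

Every partial smash product of Caenepeel and Janssen [CJ] is semicleft. There $\gamma(x)\gamma(y)=e(x)\gamma(xy)$, so the anticolinear map $\bar\gamma=\gamma\circ S$ satisfies $\gamma*\bar\gamma=e$.

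Next, let $R\subseteq\tilde B$ be a cleft extension with unital cleaving map $\Gamma$, and let $q\ne0$ be a central idempotent of $R$. Then the corner $q\tilde Bq$ is semicleft, with pair $(q\Gamma q,\,q\Gamma^{-1}q)$. Axiom (iv) holds because $b_0\Gamma^{-1}(b_1)\in qR=qRq$ for $b\in q\tilde Bq$.

The theorem of [ABDP] applies to these two families only under the additional hypothesis (Z).

### 6.2. Duals of group algebras

Let $G$ be a finite group and $H=\mathbb C^G$. Comodule algebras are then algebras with a $G$-action.

Write $e=\sum_g e_g\,g\in A[G]=\operatorname{Hom}(H,A)$. Then $e(xy)=\sum_g e_g\,(g,g)\in A[G\times G]$. If this commutes with every $(s,1)$, then $e_g=0$ for $g\notin Z(G)$. So **if $Z(G)=1$, condition (Z) forces $e=\varepsilon$**, and [ABDP, Theorem 5.1] covers only ordinary cleft extensions.

In contrast, **a $G$-algebra $B$ with $B^G=\mathbb C$ is semicleft if and only if it is finite-dimensional and semisimple.**

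Indeed, if $B$ is semicleft, then $\dim B\le|G|$, and its $G$-stable radical vanishes by (B2). Conversely, let $B$ be finite-dimensional and semisimple, and let $I\ne0$ be a $G$-stable right ideal. It is generated by an idempotent, whose $G$-average is an invariant left identity of $I$. That average is a nonzero scalar, so $I=B$. Since $H$ is cosemisimple, the Corollary applies.

In particular, $\operatorname{End}(M)\cong\mathbb C\#_\omega\mathbb C^G$ with $\omega$ semi-invertible, for every irreducible projective representation $M$ of $G$. For $G=S_3$ this gives $M_2(\mathbb C)$, which is not partially cleft because its dimension is not $6$.

### 6.3. Proof of Theorem C(3)

Let $G=S_3$, let $M$ be its two-dimensional irreducible representation, and put $B_0=\operatorname{End}(M)$. As representations,
$$B_0\cong 1\oplus\mathrm{sgn}\oplus M,\qquad H\cong1\oplus\mathrm{sgn}\oplus M\oplus M.$$
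Let $L$ be the endomorphism algebra of an infinite-dimensional complex vector space, so that $L\cong L^2$ as left modules. Put $B=L\otimes B_0$, with $G$ acting trivially on $L$. Then $A=L$.

The decompositions above give a *bijective* partial normal basis $L\otimes H\to B$. For it, $e=\varepsilon$. The canonical map of $B$ is $L\otimes\mathrm{can}_{B_0}$, which splits by §6.2 and Theorem A. By Proposition 3, $B$ has a semicleaving pair with $e=\varepsilon$. This pair satisfies (iii-a).

Suppose some pair satisfied all of (i)–(vii). Then $e=\varepsilon$ by §6.2, and $\tilde e=\varepsilon$ by (vii) and (6). So $\mathrm{can}(\bar\gamma(h_1)\otimes\gamma(h_2))=1\otimes h$, and $\mathrm{can}$ would be surjective. But $\mathrm{can}_{B_0}$ maps a space of dimension $16$ to one of dimension $24$. ∎

### 6.4. None of (B1), (B2), (B3), (I2) can be omitted

* If $H$ is not cosemisimple, the trivial comodule algebra $B=k$ satisfies (B2) and (B3), but not (B1).
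* The $\mathbb Z$-graded algebra $k[T]$ satisfies (B1) and (B3), but not (B2). It has the partial normal basis with $\gamma(n)=T^n$ for $n\ge0$ and $\gamma(n)=0$ for $n<0$. Its cocycle $\omega(x,y)=e(x)e(y)$ satisfies (I1) with $\bar\omega=\omega$. So (I2) is needed in Theorem A.
* Consider the Leavitt algebra with generators $X_1,X_2$ of degree $1$ and $Y_1,Y_2$ of degree $-1$, and relations $X_iY_j=\delta_{ij}$ and $Y_1X_1+Y_2X_2=1$. It is strongly $\mathbb Z$-graded, so (B1) and (B2) hold. Its degree-one part is free on $X_1,X_2$ over $A$, which is a union of matrix algebras over $k$. So (B3) fails.

### 6.5. Not every semicleft extension is a corner as in §6.1

The theorems above therefore cannot be obtained by restricting global crossed products. This happens even in the symmetric case, for which a globalization criterion is given in [ABDP2].

Let $G$ be dihedral of order $8$, with centre $\{1,\zeta\}$ and two-dimensional irreducible representation $M$. By §6.2, $B=\operatorname{End}(M)$ is semicleft. As a representation it is the sum of the four linear characters. So the idempotent $e\in\mathbb CG$ acts as $1$ on these and as $0$ on $M$, that is, $e=(1+\zeta)/2$. Thus (iii-a) holds, and $B$ is partially cleft by Theorem C.

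Suppose $B\cong q\tilde Bq$ as in §6.1. Then $qR=\mathbb Cq$, so $q\tilde B\cong qR\otimes H$ is the regular representation. It is an equivariant left $B$-module. Hence $q\tilde B\cong M\otimes W$, where $W=\operatorname{Hom}_B(M,q\tilde B)$ has dimension $4$. Since $\dim(M\otimes W)^G=1$, the representation $W$ is the sum of $M$ and two linear characters.

On the other hand, each linear character $\chi$ is a grouplike element of $H$, so $\Gamma(\chi)$ is a unit of $\tilde B$. Right multiplication by it gives $W\otimes\chi\cong W$. All four linear characters must then have the same multiplicity in $W$, a contradiction.
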